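\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\args}[1]{\mathrel{[{#1}]}}
\newcommand{\LL}{\mathrel{L}}

\title{Deciding Confluence and Normal Form Properties\\
of Ground Term Rewrite Systems by Small Test Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Felgenhauer proved that for a ground term rewrite system of size $n$,
confluence (CR) and the normal form property (NFP) are decidable in
$\OO(n^3)$ time, uniqueness of normal forms with respect to conversions
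(UNC) in $\OO(n\log n)$ time, and with respect to reductions (UNR) in
$\OO(n^3\log n)$ time. We give a short proof of all four bounds. It leaves
the rewrite system unchanged and uses no tree automata. Instead, it adds
$\OO(n)$ terms to the subterms of the rules and looks for a counterexample
among the resulting terms. For UNR the method takes only $\OO(n^3)$ time.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This article is about four questions that one can ask of a finite term
rewrite system (TRS) whose rules are ground, that is, free of variables.
\begin{itemize}
\item Confluence (CR): do convertible terms always have a common reduct?
\item The normal form property (NFP): is each normal form reachable from
all terms convertible to it?
\item Unique normal forms with respect to conversions (UNC): does each
convertibility class contain at most one normal form?
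\item Unique normal forms with respect to reductions (UNR): does each term
reduce to at most one normal form?
\end{itemize}

All four can be expressed in the first-order theory of ground rewriting,
which Dauchet and Tison showed to be decidable~\cite{DT90}. Polynomial time
procedures followed for CR~\cite{CGN01,Tiw02,GTV04}, UNC~\cite{VRL01} and
UNR~\cite{V09,GJ09}. The best bounds we know of are those of
Felgenhauer~\cite{F18}: for a system of size $n$, they are $\OO(n\log n)$
for UNC, $\OO(n^3\log n)$ for UNR, and $\OO(n^3)$ for NFP and CR. His proof
curries and flattens the system, and constructs a normal form automaton, a
congruence closure automaton and a rewrite closure. In terms of these it
derives two conditions for UNR, four for NFP, and three for CR.

We prove these bounds by working on the original terms. Reachability and
joinability are easy to tabulate on any subterm-closed set that contains
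the sides of the rules, and we are free to choose that set. So we enlarge
it until it contains a counterexample, if there is one. Two enlargements
suffice, and each at most doubles the size of the set. The first adds
normal forms. The second adds terms that cannot be rewritten into the set.

Both are described in Section~\ref{sec:common}. From them we obtain
procedures for UNC in $\OO(n\log n)$ time (Section~\ref{sec:unc}), for UNR
in $\OO(n^3)$ time (Section~\ref{sec:unr}), and, by one argument, for NFP
and CR in $\OO(n^3)$ time (Section~\ref{sec:cr}). There is no restriction
on the signature or its arities. Section~\ref{sec:rel} says which ideas
come from earlier work, and Section~\ref{sec:end} concludes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prel}

Our notation for rewriting is standard~\cite{BN98}. We fix a finite ground
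TRS $\RR$ of size $n=\sum_{\ell\to r\in\RR}(|\ell|+|r|)$, with rewrite
relation $\to$. Terms may contain symbols that do not occur in $\RR$. This
covers variables, which ground rules treat like constants. A \emph{root
step} is a step that applies a rule to the whole term. Terms are
\emph{joinable}, $s\downarrow t$, if $s\to^* u\gets^* t$ for some $u$, and
\emph{meetable}, $s\uparrow t$, if $s\gets^* u\to^* t$ for some $u$.

Each of the four properties says that certain pairs $(s,t)$ are joinable:
\begin{center}
\begin{tabular}{ll}
CR: & those with $s\leftrightarrow^* t$;\\
NFP: & those with $s\leftrightarrow^* t$ where $t$ is a normal form;\\
UNC: & those with $s\leftrightarrow^* t$ where $s$ and $t$ are normal forms;\\
UNR: & those with $s\uparrow t$ where $s$ and $t$ are normal forms.
\end{tabular}
\end{center}
A \emph{counterexample} to the property is such a pair that is not joinable.

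For a relation $\rho$ on terms we define its lifting to arguments by
\[
s\args{\rho}t \iff s=f(s_1,\dots,s_k),\ t=f(t_1,\dots,t_k)
\text{ for some $f$, and } s_i\mathrel{\rho}t_i\text{ for all }i.
\]
Here $k=0$ is allowed. Throughout, $t_i$ denotes the $i$-th argument of
$t$. If $\rho$ is one of $\to^*$, $\gets^*$, $\leftrightarrow^*$,
$\downarrow$, $\uparrow$, then $s\args{\rho}t$ implies $s\mathrel{\rho}t$.
The converse holds if the steps that connect $s$ to $t$ include no root
step, because they can then be projected to the arguments.

Running times refer to a unit-cost random access machine. A subterm-closed
set of terms is stored with maximal sharing: each term
$f(t_1,\dots,t_k)$ is one node with $k$ pointers, and contributes $k+1$ to
the \emph{size} of the set. In a set of size $\OO(n)$, a balanced search
tree lets us find or create this node from the nodes of the $t_i$ in
$\OO((k+1)\log n)$ time, and stored terms are compared in constant time.
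The set $S_0$ of all subterms of sides of rules has size at most $2n$. We
build it, and mark the left-hand sides, in $\OO(n\log n)$ time.

We use two classical algorithms, both of which are also used in~\cite{F18}.
\begin{itemize}
\item \emph{Horn inference}~\cite{DG84}. The least model of a set of
propositional definite Horn clauses can be computed in time linear in their
total size.
\item \emph{Congruence closure}~\cite{DST80,NO07}. The partition of $S_0$
induced by $\leftrightarrow^*$ can be computed in $\OO(n\log n)$ time.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Common Elements}
\label{sec:common}

\begin{definition}
A \emph{base} is a finite subterm-closed set of terms that contains $S_0$.
\end{definition}

From now on $S$ denotes a base of size $\OO(n)$; no base that we construct
has size above $8n$. After two remarks on root steps, we show how to
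tabulate relations on a base, how to add normal forms (for UNC, UNR and
NFP), and how to add stable terms (for UNR, NFP and CR).

\begin{example}[running example]
We follow two systems, the first of which is taken from~\cite{F18}:
\[
\UU=\{\m f(\m a)\to\m a,\ \m f(\m a)\to\m b,\ \m a\to\m a\},
\qquad
\WW=\{\m f(\m a)\to\m c,\ \m a\to\m g(\m a)\}.
\]
\end{example}

\subsection{Root Steps}

\begin{lemma}
\label{lem:last}
Let $\leadsto$ be one of $\to^*$, $\gets^*$, $\leftrightarrow^*$, and let
$p\in S$. Then $p\leadsto t$ if and only if $p\leadsto q\args{\leadsto}t$
for some $q\in S$.
\end{lemma}
\begin{proof}
Given a sequence of steps from $p$ to $t$, let $q$ be the term reached by
the last root step, which is a side of a rule, or $q=p$ if there is no root
step. The converse is clear.
\end{proof}

\begin{lemma}
\label{lem:root}
If UNC fails, some conversion between distinct normal forms contains a root
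step. If UNR fails, some peak $s\gets^* u\to^* t$ between distinct normal
forms contains a root step.
\end{lemma}
\begin{proof}
Take a counterexample $(s,t)$ with $|s|+|t|$ minimal. Without a root step
we would have $s\args{\leftrightarrow^*}t$ or $s\args{\uparrow}t$,
respectively, and a pair $s_i\neq t_i$ would be a smaller counterexample.
\end{proof}

\subsection{Tabulating Relations}

\begin{lemma}
\label{lem:tables}
The restrictions of $\to^*$, $\leftrightarrow^*$, $\downarrow$ and
$\uparrow$ to $S$ can be computed in $\OO(n^3)$ time.
\end{lemma}
\begin{proof}
Let $X$ be the least transitive relation on $S$ that contains $\RR$ and for
which $p\args{X}q$ implies $p\mathrel{X}q$. Clearly $X\subseteq{\to^*}$.
Conversely, let $p\to^* q$ with $p,q\in S$. We show $p\mathrel{X}q$ by
induction on the length of the reduction and then on $|p|$. If there is a
root step, then $p\to^*\ell\to r\to^* q$ for a rule $\ell\to r$, and
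$p\mathrel{X}\ell\mathrel{X}r\mathrel{X}q$ by induction. Otherwise
$p\args{X}q$ by induction.

Next let $Y$ be the least relation on $S$ such that for all $p,q,r\in S$,
each of
\[
p\args{Y}q,\qquad p\to^* r\mathrel{Y}q,\qquad p\mathrel{Y}r\gets^* q
\]
implies $p\mathrel{Y}q$. Clearly $Y\subseteq{\downarrow}$. Conversely, let
$p\to^* u\gets^* q$ with $p,q\in S$. Lemma~\ref{lem:last} gives
$p',q'\in S$ with $p\to^* p'\args{\to^*}u$ and $q\to^* q'\args{\to^*}u$. By
induction on $u$ we have $p'\args{Y}q'$, and $p\mathrel{Y}q$ follows.

The definition of $X$, and that of $Y$ once $X$ is known, are sets of Horn
clauses of total size $\OO(n^3)$. Finally, $\leftrightarrow^*$ is
reachability for $\RR\cup\RR^{-1}$ and $\uparrow$ is joinability for
$\RR^{-1}$, and $S$ is a base for these systems too.
\end{proof}

\subsection{Adding Normal Forms}

In this subsection $\leadsto$ is either $\to^*$ or $\leftrightarrow^*$.

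\begin{definition}
A term $p$ \emph{yields} $t$ if $p\leadsto t$ and $t$ is a normal form of
$\RR$. A base is \emph{$\leadsto$-complete} if it contains every term that
one of its elements yields.
\end{definition}

\begin{lemma}
\label{lem:nf}
We can decide whether some element of $S_0$ yields two distinct terms and,
if none does, compute a $\leadsto$-complete base of at most twice the size
of $S_0$. This takes $\OO(n\log n)$ time for $\leftrightarrow^*$ and
$\OO(n^3)$ time for $\to^*$.
\end{lemma}
\begin{proof}
Compute $\leadsto$ on $S_0$, by congruence closure or by
Lemma~\ref{lem:tables}. We build a partial map $\nu$ on $S_0$, initially
empty, such that $p$ yields $\nu(p)$. Each $q=f(q_1,\dots,q_k)\in S_0$ is
processed once, when all $\nu(q_i)$ have become defined:
\begin{quote}
Let $t=f(\nu(q_1),\dots,\nu(q_k))$. Unless $t$ is a left-hand side, set
$\nu(p):=t$ for all $p\in S_0$ with $p\leadsto q$. If this would overwrite
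a different value, stop and report a conflict.
\end{quote}
The arguments of $t$ are normal forms, so $t$ is a normal form unless it is
a left-hand side. Moreover $p\leadsto q\args{\leadsto}t$. Hence $p$ yields
$t$, and a conflict exhibits two distinct terms yielded by $p$.

Suppose the run ends without conflict. We show by induction on $t$ that if
$p\in S_0$ yields $t$, then $\nu(p)=t$. By Lemma~\ref{lem:last},
$p\leadsto q\args{\leadsto}t$ for some $q\in S_0$. Each $q_i$ yields $t_i$,
so $\nu(q_i)=t_i$. Hence $q$ was processed, and this set $\nu(p)=t$.

In particular, no element of $S_0$ yields two terms. Add the values of
$\nu$ to $S_0$. The result is a base because arguments of values are
values. It is $\leadsto$-complete because $p$ yields whatever $\nu(p)$
yields. The size at most doubles because each $q$ produces at most one
term, which has the same root symbol as $q$.

To schedule the work, each $q$ keeps a count of its arguments that have no
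value yet; this costs $\OO(n)$ in total. Building the terms $t$ costs
$\OO(n\log n)$. For $\to^*$, the assignments take $\OO(n)$ time per $q$.
For $\leftrightarrow^*$ we store one value per class, so they take constant
time per $q$.
\end{proof}

\subsection{Adding Stable Terms}

\begin{definition}
A term $t$ is \emph{stable} (with respect to $S$) if there is no $p\in S$
with $t\to^* p$.
\end{definition}

Normal forms outside $S$ are stable. Reducts of a stable term are stable,
and no reduction from it has a root step. Lemma~\ref{lem:last} for
$\gets^*$ shows that
\begin{equation}
\label{eq:unstable}
t\text{ is not stable}\iff t\args{\to^*}r\text{ for some }r\in S.
\end{equation}
In particular, a term with a stable argument is stable.

The next lemma finds stable terms whose arguments are related in a
prescribed way to those of a term in $S$. The relation will be meetability
for UNR and convertibility for NFP and CR.

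\begin{lemma}
\label{lem:stable}
Let $L$ relate terms to elements of $S$, and let $\rhd$ be a relation on
$S$, such that
\begin{enumerate}
\item[(a)] if $t\LL p$ and $t\to^* t'$, then $t'\LL p$;
\item[(b)] for stable $t$, we have $t\LL p$ if and only if
$t\args{L}q\rhd p$ for some $q\in S$.
\end{enumerate}
Call $t$ a \emph{witness} for $q\in S$ if $t$ is stable and $t\args{L}q$.
Given $\rhd$ and the restriction of $L$ to $S$, we can compute in
$\OO(n^3)$ time a witness $w_q$ for every $q$ that has one, so that adding
the $w_q$ to $S$ gives a base of at most twice the size.
\end{lemma}
\begin{proof}
Tabulate $\to^*$ on $S$. Starting from $S$, delete elements that reduce to
another remaining element, one at a time, for as long as possible. Call the
result $B$. Every term that is not stable reduces to an element of $B$, and
no element of $B$ reduces to another one. Therefore
\begin{equation}
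\label{eq:unique}
\text{each $r\in S$ is a reduct of at most one element of $B$.}
\end{equation}
Indeed, $r$ reduces to some $b\in B$, and any element of $B$ that reduces
to $r$ must equal $b$.

For each $p\in S$ we maintain a set $K(p)$ of terms $t$ with $t\LL p$.
Initially $K(p)=\{b\in B\mid b\LL p\}$. A \emph{candidate} for
$q=f(q_1,\dots,q_k)$ is a term $f(t_1,\dots,t_k)$ with $t_i\in K(q_i)$ for
all $i$. Repeat the following while possible:
\begin{quote}
Pick $q\in S$ with $w_q$ undefined that has a stable candidate $t$. Set
$w_q:=t$. For each $p$ with $q\rhd p$, add $t$ to $K(p)$ unless $K(p)$
already contains a stable term.
\end{quote}
A stable candidate is a witness, so by (b) the invariant on $K$ is
preserved. The term $w_q$ has the same root symbol as $q$, and its
arguments are elements of $B$ or earlier witnesses. So we obtain a base of
at most twice the size.

We show by induction on $t=f(t_1,\dots,t_k)$ that if $t$ is a witness for
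$q$, then $w_q$ is defined at the end. Choose $t_i'$ in the final set
$K(q_i)$ as follows. If $t_i$ is not stable, it reduces to some
$t_i'\in B$, which lies in $K(q_i)$ by (a). If $t_i$ is stable, then by (b)
it is a witness for some $r\rhd q_i$. By induction $w_r$ is defined, so
$K(q_i)$ contains a stable term $t_i'$. The candidate $f(t_1',\dots,t_k')$
is a reduct of $t$ or has a stable argument, so it is stable. As the loop
has ended, $w_q$ is defined.

It remains to bound the time. By \eqref{eq:unstable}, a candidate $t$ fails
to be stable exactly if its arguments all lie in $B$ and $t\args{\to^*}r$
for some $r\in S$. One pass over $S$ tests this in $\OO(n)$ time. By
\eqref{eq:unique}, each $r_i$ determines $t_i$, so $r$ determines $t$.
Hence at most $|S|$ candidates fail. A search that tries the candidates for
$q$ one by one thus succeeds or runs out within $|S|+1$ trials, which take
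$\OO(n^2)$ time. We search once at the start, and again when one of
$K(q_1),\dots,K(q_k)$ grows. Each of these sets grows at most once, so
there are at most $k+1$ searches for $q$, and $\OO(n)$ searches in all.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deciding UNC}
\label{sec:unc}

For UNC, the attempt to add normal forms already is the decision procedure.

\begin{theorem}
\label{thm:unc}
UNC is decidable in $\OO(n\log n)$ time for ground TRSs of size $n$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:root}, UNC fails if and only if some element of $S_0$ is
convertible to two distinct normal forms. Apply Lemma~\ref{lem:nf} to
$\leftrightarrow^*$.
\end{proof}

\begin{example}
For $\UU$, the set $S_0=\{\m a,\m b,\m f(\m a)\}$ is a single class.
Processing $\m b$ gives it the value $\m b$. Processing $\m f(\m a)$ then
produces the conflicting value $\m f(\m b)$, so UNC fails. For $\WW$, the
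class $\{\m f(\m a),\m c\}$ gets the value $\m c$ and the class
$\{\m a,\m g(\m a)\}$ gets none, so UNC holds.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deciding UNR}
\label{sec:unr}

Let $S$ be a $\to^*$-complete base. Since $S$ contains all right-hand sides,
\begin{equation}
\label{eq:complete}
\text{a normal form reached by a reduction with a root step lies in $S$.}
\end{equation}
For $p,q\in S$, let $t\LL p$ mean that $t$ is a normal form with
$t\uparrow p$, and let $q\rhd p$ mean $q\to^* p$.

\begin{lemma}
\label{lem:unr}
These relations satisfy (a) and (b) of Lemma~\ref{lem:stable}.
\end{lemma}
\begin{proof}
Condition (a) holds because normal forms cannot be rewritten. For (b), let
$t$ be stable, so that $t\notin S$. If $t\args{L}q\to^* p$, then
$t\uparrow p$. Also $t$ is a normal form, since its arguments are normal
forms and it is not a left-hand side. Conversely, let $t$ be a normal form
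with $t\gets^* u\to^* p$. By \eqref{eq:complete} we have $u\args{\to^*}t$,
and Lemma~\ref{lem:last} for $\gets^*$ gives $u\args{\to^*}q\to^* p$ for
some $q\in S$. Hence $t\args{L}q\rhd p$.
\end{proof}

\begin{theorem}
\label{thm:unr}
UNR is decidable in $\OO(n^3)$ time for ground TRSs of size $n$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:nf} to $\to^*$. A conflict refutes UNR. Otherwise we
obtain a $\to^*$-complete base $S$. By Lemma~\ref{lem:root} and
\eqref{eq:complete}, if UNR fails then one of the two terms of some
counterexample lies in $S$. So UNR fails if and only if $t\LL p$ for some
normal form $p\in S$ and some $t\neq p$.

The normal forms in a base can be marked bottom-up in linear time. Hence
the table for $\uparrow$ from Lemma~\ref{lem:tables} gives $L$ on $S$, and
tells us whether there is such a $t$ in $S$. Any such $t$ outside $S$ is
stable. By (b), one exists if and only if some $q\in S$ with $q\to^* p$ has
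a witness. This is decided, for all $p$ together, by Lemmas~\ref{lem:stable}
and~\ref{lem:unr}. Each step takes $\OO(n^3)$ time.
\end{proof}

\begin{example}
For $\UU$ there is no conflict, $S=S_0$ and $B=\{\m a,\m b\}$. Since
$\m b\uparrow\m a$, the stable term $\m f(\m b)$ is a candidate for
$\m f(\m a)$, which reduces to the normal form $\m b$. So UNR fails. The
corresponding peak is $\m f(\m b)\gets\m f(\m f(\m a))\to^*\m b$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deciding NFP and Confluence}
\label{sec:cr}

Given a base $S$, apply Lemma~\ref{lem:stable} with convertibility as both
$L$ and $\rhd$. Condition (a) is clear, and (b) is Lemma~\ref{lem:last}.
Call the resulting base $T$ the \emph{test set}. Stability continues to
refer to $S$.

Write $\sim$ for the equivalence relation $\args{\leftrightarrow^*}$. If a
stable term $s$ is convertible to an element of $S$, then by (b) it is a
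witness for some $q$, and $s\sim q\sim w_q$. Thus
\begin{equation}
\label{eq:test}
\begin{gathered}
\text{if $s$ is stable and convertible to an element of $S$,}\\
\text{then $s\sim\hat s$ for some stable $\hat s\in T$.}
\end{gathered}
\end{equation}

\begin{lemma}
\label{lem:test}
If CR fails, it has a counterexample in $T\times T$. The same is true of
NFP, provided that $S$ is $\leftrightarrow^*$-complete.
\end{lemma}
\begin{proof}
Suppose that the property fails but has no counterexample in $T\times T$.
Let the \emph{weight} of a term be the number of its positions at which the
subterm is not in $S$. The terms of weight $0$ are exactly those in $S$.
Take a counterexample $(s,t)$ of least total weight. This weight is
positive because $S\subseteq T$. Replacing $s$ or $t$ by a reduct gives a
counterexample again, so each of $s$ and $t$ is in $S$ or stable.

It suffices to find reducts $s'$ of $s$ and $t'$ of $t$, of unchanged
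weights, with $s'\sim t'$. For $s'$ and $t'$ are not joinable, so some pair
of arguments $(s_i',t_i')$ is convertible but not joinable. In the case of
NFP, $t_i'$ is a normal form. This pair is a counterexample of smaller
weight, because at least one of $s'$ and $t'$ is outside $S$.

If $s$ and $t$ are not convertible to any element of $S$, a conversion
between them has no root step, so $s\sim t$ and we are done. Otherwise let
$\hat s=s$ if $s\in S$, and take $\hat s$ from \eqref{eq:test} if $s$ is
stable. Define $\hat t$ likewise. In the case of NFP, completeness gives
$t\in S$, so $\hat t=t$ is a normal form. The convertible pair
$(\hat s,\hat t)\in T\times T$ is not a counterexample, so there is a term
$u$ with
\[
\hat s\to^* u\gets^*\hat t.
\]
If $s\in S$, Lemma~\ref{lem:last} gives $s'\in S$ with
$s\to^* s'\args{\to^*}u$. If $s$ is stable, let $s'=s$; then
$s'\sim\hat s\args{\to^*}u$, since $\hat s$ is stable. Either way
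$s'\sim u$. The same construction gives $t'\sim u$, and so $s'\sim t'$.
\end{proof}

\begin{example}
For $\WW$, the base $S_0$ is $\leftrightarrow^*$-complete, and any two
convertible elements of it are joinable. We have $B=\{\m g(\m a),\m c\}$.
If $\m f(\m a)$ is treated first, the witnesses are $\m f(\m g(\m a))$ and
$\m g(\m g(\m a))$. The test set now contains both terms of the
counterexample $(\m f(\m g(\m a)),\m c)$ to NFP and CR.
\end{example}

\begin{theorem}
\label{thm:cr}
NFP and CR are decidable in $\OO(n^3)$ time for ground TRSs of size $n$.
\end{theorem}
\begin{proof}
For CR let $S=S_0$. For NFP apply Lemma~\ref{lem:nf} to
$\leftrightarrow^*$. A conflict gives distinct convertible normal forms and
refutes NFP; otherwise let $S$ be the resulting
$\leftrightarrow^*$-complete base. Compute $T$ by Lemmas~\ref{lem:tables}
and~\ref{lem:stable}, and mark its normal forms. Since $T$ is a base of
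size $\OO(n)$, Lemma~\ref{lem:tables} tabulates $\leftrightarrow^*$ and
$\downarrow$ on $T$. By Lemma~\ref{lem:test}, the property holds if and
only if these tables show no counterexample. Each step takes $\OO(n^3)$
time.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related Work}
\label{sec:rel}

The closest work is Felgenhauer's article~\cite{F18}, together with its
precursors~\cite{F12,F16}. We use none of its results, but we keep several
of its ideas.

\subsection{Preprocessing}

The clauses in Lemma~\ref{lem:tables} are essentially Felgenhauer's
inference rules for the rewrite closure and for joinable and meetable
constants, which build on work of Plaisted~\cite{P93}. We read them on
terms instead of fresh constants. Lemma~\ref{lem:last}, which like
Lemma~\ref{lem:root} is folklore, then replaces the rearrangement of
rewrite sequences and the translations between signatures that flattening
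requires. In~\cite{F18} arities are bounded by currying, which is justified
by the preservation theorems of~\cite{K95,KKSV96}. The count of failing
candidates in Lemma~\ref{lem:stable} makes that step unnecessary.

\subsection{UNC and UNR}

Verma, Rusinowitch and Lugiez~\cite{VRL01} decide UNC by intersecting the
congruence closure with a normal form automaton. Felgenhauer reaches
$\OO(n\log n)$ by enumerating the runs of this product until two collide,
and checks his first UNR condition by a similar enumeration.
Lemma~\ref{lem:nf} is the common core of these two procedures. It needs no
automaton because it builds the shared terms themselves.

For his second UNR condition, Felgenhauer counts normal forms up to two for
each pair of a subterm and an automaton state. Once the normal forms of
$S_0$ belong to the base, we need only know which elements of the base have
a witness. A cubic bound for UNR was announced in the workshop
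note~\cite{F16}; the bound proved in the later article~\cite{F18} is
$\OO(n^3\log n)$. Bounds on the size of counterexamples have also been used
to decide UNC for shallow systems~\cite{RMV16}.

\subsection{NFP and Confluence}

Stable terms are a version of the top-stable terms of earlier confluence
procedures~\cite{CGN01,GTV04,F12}; see also~\cite{GT05} for shallow
right-linear systems. The propagation in Lemma~\ref{lem:stable} descends
from the computation of top-stabilizable sides in~\cite{F12,F18}, and the
minimal counterexample in Lemma~\ref{lem:test} from the sufficiency proofs
there. Those procedures record only that a stable term exists. What its
existence implies must then be spelled out as a list of conditions, one
list for CR and another for NFP, each proved necessary and sufficient and
each with its own checks. We put an actual stable term into the base. The
only condition left is the property itself, restricted to $T$, and its
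necessity needs no proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:end}

Theorems~\ref{thm:unc}, \ref{thm:unr} and~\ref{thm:cr} decide UNC in
$\OO(n\log n)$ time and UNR, NFP and CR in $\OO(n^3)$ time for every finite
ground TRS. This gives all four bounds of~\cite{F18}, without the
logarithmic factor for UNR. The procedures share two constructions: one
adds normal forms to a base, and the other adds stable terms. When a
property fails, its procedure has two offending terms in hand. So each of
the four properties, if it fails at all, has a counterexample of size
$\OO(n)$ under maximal sharing.

\end{document}
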